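\documentclass[12pt,onecolumn,journal,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\AAT}{\bm{A}\bm{A}^{\mathcal{T}}}

\begin{document}

\title{Fermionic FRESH Properizer and the Classical Capacity of Unital and Thermal Fermionic Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, the transmission of classical information over a fermionic Gaussian channel is studied.
The capacity is determined for every unital channel, which covers the fermionic product channels introduced by Bravyi in 2005, and for every bank of thermal attenuators.
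A fermionic version of the FREquency SHift (FRESH) properizer is first introduced.
It turns an even number of uses of any such channel into a bank of proper, i.e., phase-insensitive, attenuators.
A sharp lower bound on the output entropy of a bank is then proved for all inputs that respect parity, including entangled and non-Gaussian ones.
The main step shows that an entropy-minimizing input is asymptotically proper, in the sense that a complementary spectrum associated with its output vanishes as the block size grows.
Two applications follow.
The capacity of an $n$-mode channel in this class equals half the sum of the capacities of $2n$ explicit classical binary channels.
Moreover, the Gaussian optimality conjectured by Bravyi holds exactly for even inputs when the attenuation coefficients occur in equal pairs, and to within half a bit for arbitrary inputs, coefficients, and $n$.
\end{abstract}
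\begin{IEEEkeywords}
Asymptotic analysis, classical capacity, fermionic Gaussian channel, minimum output entropy, properization
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{T}{he} classical capacity of a quantum channel is a limit of Holevo quantities over growing blocks of channel uses \cite{Holevo_98, Schumacher_97}.
The limit cannot be dropped in general, because entangled inputs may lower the output entropy \cite{Hastings_09}.
For bosonic Gaussian channels this difficulty has been overcome.
Gaussian encodings were shown to be optimal for phase-insensitive channels in \cite{GHG_15}, for all single-mode channels in \cite{ALG_26}, and for all multimode channels in \cite{Gao_26}.

Much less is known about fermionic Gaussian channels \cite{Bravyi_05a}, which describe fermionic modes coupled linearly to a quasi-free environment.
Their degradability and the quantum capacity of the lossy channel are treated in \cite{Greplova_18}.
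Their classical capacity was taken up by Bravyi \cite{Bravyi_05b} for the product channels, which attenuate each Majorana operator by its own coefficient.
He computed the least output entropy over Gaussian inputs, conjectured that no other input does better, and tested the conjecture numerically on three and four modes.
To the best of our knowledge, both the conjecture and the capacity have remained open, even when all the coefficients are equal.

Two obstacles separate this problem from those already solved.
First, fermionic operators of different channel uses anticommute.
Hence, the additivity theorems for unital qubit channels \cite{King_02} and for generalized amplitude damping \cite{OpenAI_26}, which concern the ordinary tensor product, do not give the fermionic capacity.
Additivity can in fact fail for very small fermionic systems, as shown in \cite{Salek_26} for the entanglement of formation of a two-mode Gaussian state.
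Second, the recent bosonic argument of \cite{Adesso_26} perturbs a minimizer by operators that are linear in the fields.
For fermions, such a perturbation changes the parity and is not admissible.

In classical signal processing, a phase-sensitive signal is called improper.
Yeo and Cho \cite{Yeo_13} showed that an improper cyclostationary process can be made proper, without loss and without knowledge of its statistics beyond the period.
Their FREquency SHift (FRESH) properizer retains a half of the frequency axis that is disjoint from its mirror image and represents the other half through the conjugate signal.
For finite blocks, they showed that the complementary covariance of the result vanishes asymptotically, and that its covariance may be replaced by a masked version in the frequency domain.

In this paper, these ideas are carried over to fermionic channels.
An $n$-mode Gaussian channel is specified by two real $2n$-by-$2n$ matrices, a gain $\bm{A}$ and an antisymmetric noise term $\bm{B}$.
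We consider all channels for which $\bm{B}$ commutes with $\AAT$.
This class contains every unital channel, for which $\bm{B}$ is zero, and every bank of thermal attenuators.
If $(\eta_p,\beta_p)$ are the joint eigenvalues of $\AAT$ and $\ii\bm{B}$, then the capacity turns out to be
\begin{equation}\label{eq:main}
C=\frac12\sum_{p=1}^{2n}C_{\rm bin}\Big(\frac{1-\eta_p-\beta_p}{2},\frac{1+\eta_p-\beta_p}{2}\Big),
\end{equation}
where $C_{\rm bin}(x,y)$ is the capacity of the binary channel with $\Pr(1|0)=x$ and $\Pr(1|1)=y$.
Properization is used twice.
An exact properizer reduces the channel to a bank of proper attenuators and supplies the optimal code.
The converse is then obtained by proving that entropy-minimizing inputs to a large bank are asymptotically proper, where the frequencies are now the logarithmic ratios of the output eigenvalues.

The converse also draws on several other sources.
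The use of rotations among copies of a Gaussian problem goes back to Lieb \cite{Lieb_90}.
The comparison of the entropy Hessian along a vector and along $\ii$ times that vector is due to Gour and Friedland \cite{Gour_13}.
Second variations are summed over a family of directions in \cite{Adesso_26} and, in geometry, in \cite{Lawson_73}.
Decoupling typical pairs of coordinates by varying a noise level is familiar from classical inference \cite{Montanari_08}.
Our quantum form of that step is an approximate version of Petz's equality condition for data processing \cite{Petz_86}, and it uses a quadratic representation in the style of \cite{Lesniewski_99}.
Entropy production for the fermionic semigroup used here is studied in \cite{Carlen_17}.

Two questions are not settled here.
One is the capacity when $\bm{B}$ and $\AAT$ do not commute.
The other is the exact single-use form of Bravyi's conjecture for general coefficients, which is proved only up to an additive half bit.

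The presentation proceeds in five further sections.
Section~II describes the channels and the properizer.
Section~III establishes asymptotic propriety and the entropy bound.
Sections~IV and V apply the bound to the capacity and to Bravyi's conjecture, respectively, and Section~VI concludes.

All logarithms are natural.
We write $S(\rho)=-\tr\rho\log\rho$, $h(x)=-x\log x-(1-x)\log(1-x)$, and $H(b)=h((1+b)/2)$.
The superscripts $^\dagger$ and $^{\mathcal T}$ stand for the adjoint and the transpose, and $\{Y,Z\}=YZ+ZY$.
The operator and the Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$, respectively.
The dual of a map $\Phi$ with respect to the trace is $\Phi^*$, and $C_c^\infty$ is the set of smooth compactly supported complex functions on $\mathbb{R}$.

\section{Fermionic FRESH Properizer}

In this section, fermionic Gaussian channels are reviewed and a block transformation is introduced that removes their phase sensitivity.

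\subsection{Fermionic Gaussian Channels}

A system of $n$ modes has Hilbert space of dimension $2^n$ and annihilation operators with $\{a_p,a_q\}=0$ and $\{a_p,a_q^\dagger\}=\delta_{pq}$.
Its Majorana operators $c_{2p-1}=a_p+a_p^\dagger$ and $c_{2p}=\ii(a_p^\dagger-a_p)$ satisfy $\{c_p,c_q\}=2\delta_{pq}$ and are collected in a vector $\bm{c}$.
An operator $Y$ is even, written $\epsilon_Y=1$, or odd, written $\epsilon_Y=-1$, if it is a combination of monomials of even or of odd degree, respectively.
Every even state is a mixture of pure states of definite particle-number parity.

\begin{definition}[cf.\ \cite{Bravyi_05a}]\label{def:gauss}
Let an environment of further modes be in an even quasi-free state $\tau$, i.e., one that obeys Wick's rule.
Let $\bm{c}'=\bm{A}\bm{c}+\bm{v}$ satisfy the Majorana relations, where $\bm{A}$ is a real $2n$-by-$2n$ matrix and $\bm{v}$ is real-linear in the Majorana operators of the environment.
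Then,
\begin{equation}\label{eq:noise}
\tr(\tau v_pv_q)=[\bm{I}-\AAT+\ii\bm{B}]_{p,q}
\end{equation}
for a real antisymmetric $\bm{B}$.
The Gaussian channel $\Phi$ with parameters $(\bm{A},\bm{B})$ is defined by
\begin{equation}\label{eq:dilation}
\tr(O\,\Phi(Y))=\tr(O'\,Y\tau),
\end{equation}
where $O'$ results from $O$ by substituting $\bm{c}'$ for $\bm{c}$.
A block of $L$ uses is the $nL$-mode Gaussian channel $\Phi^{[L]}$ with parameters $(\bm{I}_L\otimes\bm{A},\bm{I}_L\otimes\bm{B})$.
\end{definition}

In (\ref{eq:dilation}), the input modes precede the environment in the Jordan--Wigner order, so that $Y\tau=Y\otimes\tau$.
By Wick's rule, $\Phi$ is determined by the gain and the second moments of the noise.
It preserves the parity of operators, and it is unital if and only if $\bm{B}$ is zero.
The proper channels that we need are as follows.

\begin{definition}\label{def:bank}
A bank of thermal attenuators with parameters $\eta_p,N_p\in[0,1]$ is the Gaussian channel given by
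\begin{equation}
a_p'=\sqrt{\eta_p}\,a_p+\sqrt{1-\eta_p}\,e_p,\qquad
\tau=\prod_p\big((1-N_p)e_pe_p^\dagger+N_pe_p^\dagger e_p\big),
\end{equation}
where $e_p$ are the annihilation operators of the environment.
We put
\begin{equation}
x_p\triangleq(1-\eta_p)N_p,\qquad y_p\triangleq x_p+\eta_p,\qquad u_p\triangleq-\log\eta_p.
\end{equation}
\end{definition}

Consider a monomial with one factor from $\{1,a_p,a_p^\dagger,a_p^\dagger a_p-N_p\}$ for each $p$.
By (\ref{eq:dilation}), it is an eigenvector of $\Phi^*$, and the four possible factors contribute $1$, $\sqrt{\eta_p}$, $\sqrt{\eta_p}$, and $\eta_p$ to the eigenvalue, respectively.
In particular, an occupation-number basis state is mapped to a diagonal product state.
Mode $p$ of that state is occupied with probability $x_p$ if it was empty and $y_p$ if it was occupied.

For $Y$ of definite parity, define
\begin{equation}
\cL_p^*Y\triangleq\sum_{z\in\mathcal{Z}_p}\Big(\epsilon_Yz^\dagger Yz-\frac12\{z^\dagger z,Y\}\Big),\qquad
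\mathcal{Z}_p\triangleq\big\{\sqrt{1-N_p}\,a_p,\ \sqrt{N_p}\,a_p^\dagger\big\}.
\end{equation}

\begin{lemma}\label{lem:bank}
A bank with all parameters in $(0,1)$ has the following properties.
\begin{enumerate}
\item The maps $\cL_p^*$ commute, and $\Phi^*=\exp(\sum_pu_p\cL_p^*)$.
\item For odd $Y$ and $Z$,
\begin{equation}\label{eq:product}
\cL_p^*(Y^\dagger Z)=(\cL_p^*Y)^\dagger Z+Y^\dagger\cL_p^*Z+\sum_{z\in\mathcal{Z}_p}\{z,Y\}^\dagger\{z,Z\}.
\end{equation}
\item The output $\rho$ of an even state is positive definite. For every $z$ in the algebra of mode $p$ with $\|z\|\le1$,
\begin{equation}\label{eq:dom}
z\rho z^\dagger\le\kappa\rho,
\end{equation}
where $\kappa$ depends only on $(\eta_p,N_p)$ and is bounded on compact subsets of $(0,1)^2$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The monomials above are eigenvectors of $\cL_p^*$ with eigenvalues $0,-\frac12,-\frac12,-1$, according to their $p$th factor.
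This gives 1), and 2) is verified by expanding both sides.

For 3), drop the index $p$.
Evaluation on the same monomials shows that, on even operators, the attenuator of this mode has the Kraus operators
\begin{align*}
K_1&=\sqrt{1-N}\,(aa^\dagger+\sqrt\eta\,a^\dagger a), & K_2&=\sqrt{(1-N)(1-\eta)}\,a,\\
K_3&=\sqrt{N}\,(\sqrt\eta\,aa^\dagger+a^\dagger a), & K_4&=\sqrt{N(1-\eta)}\,a^\dagger.
\end{align*}
Thus, $\rho=\sum_rK_r\rho'K_r^\dagger$ for a state $\rho'$.
The $K_r$ form a basis of the algebra of the mode, so that $zK_r=\sum_sM_{rs}K_s$ for a $4$-by-$4$ matrix $M$ that is continuous in $(z,\eta,N)$.
Hence, $z\rho z^\dagger\le\|M\|^2\rho$.
By (\ref{eq:dom}), the support of $\rho$ is invariant under all $a_p$ and $a_p^\dagger$, and so it is the whole space.
\end{IEEEproof}

The next lemma expresses a one-sided multiplication at the input in terms of the output.

\begin{lemma}\label{lem:pull}
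For a bank and an operator $Y$ of definite parity,
\begin{subequations}
\begin{align}
\sqrt{\eta_p}\,\Phi(a_pY)&=(1-x_p)\,a_p\Phi(Y)-\epsilon_Yx_p\,\Phi(Y)a_p,\label{eq:pull_a}\\
\sqrt{\eta_p}\,\Phi(a_p^\dagger Y)&=y_p\,a_p^\dagger\Phi(Y)-\epsilon_Y(1-y_p)\,\Phi(Y)a_p^\dagger.\label{eq:pull_b}
\end{align}
\end{subequations}
\end{lemma}

\begin{IEEEproof}
Drop the index $p$.
It suffices to pair both sides with an operator $O$ such that $\epsilon_O=-\epsilon_Y$.
For $z$ linear in $a$ and $e$, let
\[
\ell(z)=\tr(O'zY\tau),\qquad \ell_+(z)=\ell(z)+\epsilon_Y\tr(O'Y\tau z).
\]
The operator $d=\sqrt\eta\,e-\sqrt{1-\eta}\,a$ anticommutes with every entry of $\bm{c}'$, which gives $\ell_+(d)=0$.
The identity $(1-N)e\tau=N\tau e$ gives $\ell(e)=N\ell_+(e)$.
Since $e=\sqrt{1-\eta}\,a'+\sqrt\eta\,d$, we obtain
\[
\sqrt\eta\,\ell(a)=\ell(a')-\sqrt{1-\eta}\,\ell(e)=\ell(a')-x\,\ell_+(a'),
\]
which is (\ref{eq:pull_a}).
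For the creation operators, $N$ is replaced by $1-N$ and hence $x$ by $1-y$.
This yields (\ref{eq:pull_b}).
\end{IEEEproof}

\subsection{The Properizer}

The entries of $\bm{c}$ are self-adjoint, so their negative-frequency components are the adjoints of their positive-frequency components.
The half-band selection of \cite{Yeo_13} therefore takes a simple form.

\begin{definition}\label{def:properizer}
Let $L$ be even, and let $\bm{c}^{(l)}$ be the Majorana vector of the $l$th use.
The fermionic FRESH properizer maps $(\bm{c}^{(l)})_{l=1}^L$ to
\begin{equation}
\hat{\bm{c}}_\xi\triangleq\frac{1}{\sqrt{2L}}\sum_{l=1}^Le^{-2\pi\ii\xi l}\bm{c}^{(l)},\qquad
\xi\in\mathcal{G}\triangleq\Big\{\frac{1}{2L},\frac{3}{2L},\ldots,\frac{L-1}{2L}\Big\}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:properizer}
Suppose that $\AAT$ and $\ii\bm{B}$ commute, with joint eigenvalues $(\eta_p,\beta_p)_{p=1}^{2n}$, and let $L$ be even.
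Up to unitary conjugations at the input and the output that preserve the parity of operators, $\Phi^{[L]}$ is a bank of thermal attenuators.
For each $p$, the bank has $L/2$ modes with
\begin{equation}\label{eq:xy}
x_p=\frac{1-\eta_p-\beta_p}{2},\qquad y_p=\frac{1+\eta_p-\beta_p}{2}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
For $\xi,\xi'\in\mathcal{G}$, the sum $\xi+\xi'$ is a multiple of $1/L$ that is not an integer.
Thus,
\begin{equation}\label{eq:sums}
\sum_{l}e^{-2\pi\ii(\xi+\xi')l}=0,\qquad\sum_le^{2\pi\ii(\xi-\xi')l}=L\delta_{\xi\xi'}.
\end{equation}
It follows that the $nL$ entries of the $\hat{\bm{c}}_\xi$ form a complete set of annihilation operators.
The same transformation at the output gives $\hat{\bm{c}}'_\xi=\bm{A}\hat{\bm{c}}_\xi+\hat{\bm{v}}_\xi$.
By (\ref{eq:noise}) and (\ref{eq:sums}), the noise is proper, with
\[
\tr(\tau\hat v_{\xi,p}\hat v_{\xi',q})=0,\qquad
\tr(\tau\hat v_{\xi,p}^\dagger\hat v_{\xi',q})=\tfrac12\delta_{\xi\xi'}[\bm{I}-\AAT-\ii\bm{B}]_{q,p}.
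\]
Choose a unitary $\bm{U}$ with $\bm{U}\AAT\bm{U}^\dagger={\rm diag}(\eta_p)$ and $\bm{U}\ii\bm{B}\bm{U}^\dagger={\rm diag}(\beta_p)$.
Write $\bm{A}=(\AAT)^{1/2}\bm{O}$ with $\bm{O}$ orthogonal.
Take $\bm{U}\bm{O}\hat{\bm{c}}_\xi$ as the input modes and $\bm{U}\hat{\bm{c}}'_\xi$ as the output modes.
Each output mode is then $\sqrt{\eta_p}$ times an input mode plus a noise term $w$.
The noise terms are proper and mutually uncorrelated, with $\tr(\tau w^\dagger w)=x_p$ and $\{w,w^\dagger\}=1-\eta_p$.
These are the gain and the second moments of Definition~\ref{def:bank}, and they determine the channel.
Finally, a linear change of modes is implemented by a unitary conjugation and preserves the parity of operators.
\end{IEEEproof}

The properizer itself does not depend on the channel.
Commutativity was used only to diagonalize the resulting proper channel.

\section{Asymptotic Propriety of Entropy-Minimizing Inputs}

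In this section, the output entropy of a bank is compared with the value given by occupation-number inputs.
For an even state $\sigma$, let
\begin{equation}\label{eq:F}
F(\sigma)\triangleq S(\Phi(\sigma))-\sum_p\big[(1-q_p)h(x_p)+q_ph(y_p)\big],\qquad q_p\triangleq\tr(\sigma a_p^\dagger a_p).
\end{equation}
The goal is to prove that $F\ge0$.
This is done by studying the minimizers of $F$ when many modes share the same parameters.

\subsection{Extremal Sequences and Their Frequency-Domain Representation}

\begin{definition}\label{def:extremal}
Fix $N\in(0,1)$ and $0<u_-<u_+<\infty$.
An extremal sequence assigns to each of infinitely many $m$ a bank with all parameters in $(0,1)$ and a unit vector $\psi$ of definite parity, such that the following hold.
\begin{enumerate}
\item The bank has $m$ marked modes $a_1,\ldots,a_m$ with common parameters $N$ and $\eta=e^{-u}$, where $u\in[u_-,u_+]$ may depend on $m$.
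\item The state $\sigma=\psi\psi^\dagger$ minimizes $F$ among pure states of the same parity.
\item With $\sigma$ held fixed, $\partial^2F/\partial u^2\ge0$.
\end{enumerate}
\end{definition}

Until the end of the proof of Theorem~\ref{thm:proper}, an extremal sequence is fixed.
The indexes $j$ and $k$ run over the marked modes, and $x$ and $y$ are their common values of $x_p$ and $y_p$.
Limits are taken as $m\to\infty$, and $K$ denotes constants that do not depend on $m$, $j$, or $k$.

Let $\rho=\Phi(\sigma)$ and $\langle Y\rangle=\tr(\rho Y)$.
Matrix entries refer to an eigenbasis of $\rho$ whose vectors have definite parity, and $\lambda_r>0$ are the eigenvalues.

\begin{definition}
The frequency of the $(r,s)$th entry is $\omega_{rs}\triangleq\log(\lambda_s/\lambda_r)$.
For a function $f(\omega)$, the filtered operator $Y^f$ has entries $f(\omega_{rs})Y_{rs}$.
For $z\in\mathbb{C}$, we write $D^zY\triangleq\rho^{-z}Y\rho^z$, which corresponds to the filter $e^{z\omega}$.
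The spectrum of mode $j$ and the average spectrum are the measures
\begin{equation}
\nu_j\triangleq\sum_{r,s}\lambda_r|(a_j)_{rs}|^2\delta_{\omega_{rs}},\qquad\bar\nu\triangleq\frac1m\sum_j\nu_j.
\end{equation}
\end{definition}

Two norms and a symmetric bilinear form will be used, namely,
\begin{equation}
\|Y\|_\rho^2\triangleq\langle Y^\dagger Y+YY^\dagger\rangle,\qquad
\|Y\|_*\triangleq\|\rho^{-1/4}Y\rho^{-1/4}\|_2,
\end{equation}
and
\begin{equation}
\cB(Y,Z)\triangleq\sum_{r,s}\frac{\log\lambda_s-\log\lambda_r}{\lambda_s-\lambda_r}\,Y_{rs}Z_{sr},
\end{equation}
where the quotient means $1/\lambda_r$ if $\lambda_r=\lambda_s$.
The geometric mean is at most the logarithmic and the arithmetic means, so that
\begin{equation}\label{eq:norms}
|\cB(Y,Z)|\le\|Y\|_*\|Z\|_*,\qquad\|\rho^{1/2}Y\rho^{1/2}\|_*\le\|Y\|_\rho.
\end{equation}

\begin{lemma}\label{lem:bounds}
Fix $f\in C_c^\infty$, and let $z$ be $a_j$, $a_j^f$, or the adjoint of either.
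Then, $\|z\|\le K$, and left and right multiplication by $z$ have norm at most $K$ with respect to both $\|\cdot\|_\rho$ and $\|\cdot\|_*$.
Moreover,
\begin{equation}\label{eq:moments}
\int(e^{2\omega}+e^{-\omega})\,d\nu_j\le K.
\end{equation}
\end{lemma}

\begin{IEEEproof}
For the first claim, it suffices to bound $\|D^\theta z\|$ for $-\frac12\le\theta\le\frac12$.
For $a_j$ and $a_j^\dagger$, (\ref{eq:dom}) gives the bound $\sqrt\kappa$ at $\theta=\pm\frac12$, and the three-lines theorem extends it to the interval.
If $f(\omega)=\int\hat f(t)e^{\ii t\omega}dt$, then
\begin{equation}\label{eq:fourier}
a_j^f=\int\hat f(t)\,D^{\ii t}a_j\,dt,
\end{equation}
and hence $\|a_j^f\|\le\int|\hat f|$.
The same applies to the filters $e^{\theta\omega}f$.
Finally, the left side of (\ref{eq:moments}) equals $\|\rho^{-1/2}a_j\rho\|_2^2+\|\rho^{-1/2}a_j^\dagger\rho\|_2^2\le2\kappa$.
\end{IEEEproof}

Define the two filters
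\begin{equation}
P(\omega)\triangleq(1-x)e^{\omega/2}-xe^{-\omega/2},\qquad
Q(\omega)\triangleq ye^{-\omega/2}-(1-y)e^{\omega/2}.
\end{equation}
By Lemma~\ref{lem:pull}, $\sqrt\eta\,\Phi(a_j\sigma)=\rho^{1/2}a_j^P\rho^{1/2}$ and $\sqrt\eta\,\Phi(a_j^\dagger\sigma)=\rho^{1/2}(a_j^Q)^\dagger\rho^{1/2}$.
Pairing these two responses without conjugation gives the analogue of a complementary covariance.
This suggests the following counterpart of the asymptotic propriety of \cite{Yeo_13}.

\begin{definition}
The complementary spectrum is the signed measure $e^{\omega/2}PQ\,\bar\nu$.
The sequence is asymptotically proper if this measure converges weakly to zero.
\end{definition}

\subsection{Second-Order Properties of Extremal Sequences}

In this subsection, the consequences of conditions 2) and 3) of Definition~\ref{def:extremal} are derived.
We use the standard expansion
\begin{equation}\label{eq:taylor}
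S(\rho+X)=S(\rho)-\tr(X\log\rho)-\tfrac12\cB(X,X)+o(\|X\|^2)
\end{equation}
for traceless Hermitian $X$.
It is applied only at fixed $m$.

First, minimality in $\psi$ bounds a sum of complementary terms.

\begin{lemma}\label{lem:stable}
Let $\Delta_{jk}\triangleq\eta\,\Phi(a_j^\dagger a_k\sigma)$.
Then, $\sum_{j\ne k}\re\cB(\Delta_{jk},\Delta_{kj})\le m$.
\end{lemma}

\begin{IEEEproof}
Let $T$ be a Hermitian combination of the $a_j^\dagger a_k$.
Put $\bar T=\tr(\sigma T)$, $\phi=(T-\bar T)\psi$, and $Y=\Phi(\phi\psi^\dagger)$.
For $z\in\mathbb{C}$, the vector $\psi+z\phi$ has the parity of $\psi$, and its normalized state is
\[
\sigma_z=\sigma+z\phi\psi^\dagger+\bar z\psi\phi^\dagger+|z|^2(\phi\phi^\dagger-\|\phi\|^2\sigma)+O(|z|^3).
\]
By (\ref{eq:taylor}) and minimality, there is a real $\gamma$ such that
\[
F(\sigma_z)=F(\sigma)+\gamma|z|^2-\re\big(z^2\cB(Y,Y)\big)+o(|z|^2).
\]
The marked modes have equal parameters, so $\Phi$ commutes with conjugation by $e^{\ii\theta T}$.
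This conjugation also preserves the sum in (\ref{eq:F}).
Hence, $F$ is constant along $e^{\ii\theta(T-\bar T)}\psi$, a curve with tangent $\ii\phi$ at the critical point $\psi$.
The Hessian in this direction is zero, i.e., $\gamma+\re\cB(Y,Y)=0$.
Real $z$ gives $\gamma-\re\cB(Y,Y)\ge0$.
Thus, $\re\cB(Y,Y)\le0$.
Since $\cB(\rho,Z)=\tr Z$, this reads
\[
\re\cB\big(\Phi(T\sigma),\Phi(T\sigma)\big)\le\bar T^2.
\]
Adding the inequalities for $T=a_j^\dagger a_k+a_k^\dagger a_j$ and $T=\ii(a_j^\dagger a_k-a_k^\dagger a_j)$, we obtain
$\re\cB(\Delta_{jk},\Delta_{kj})\le\eta^2|\tr(\sigma a_j^\dagger a_k)|^2$.
The $m$-by-$m$ matrix with entries $\tr(\sigma a_j^\dagger a_k)$ has its eigenvalues in $[0,1]$, so its squared Hilbert--Schmidt norm is at most $m$.
\end{IEEEproof}

Second, condition 3) implies that two typical modes still anticommute after filtering.
A family $(W_{jk})_{j\ne k}$ is called negligible if $m^{-2}\sum_{j\ne k}\|W_{jk}\|_\rho^2\to0$.

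\begin{proposition}\label{prop:decouple}
For fixed $f,g\in C_c^\infty$, the families $\{a_k^g,a_j^f\}$ and $\{(a_k^g)^\dagger,a_j^f\}$ are negligible.
\end{proposition}

\begin{IEEEproof}
Give each marked mode its own parameter $u_j$, write $\partial_j=\partial/\partial u_j$ and $S=S(\rho)$, and evaluate all derivatives at $u_1=\cdots=u_m=u$.
The sum in (\ref{eq:F}) has second derivative $O(m)$ in $u$.
Thus, condition 3) gives $\sum_{j,k}\partial_j\partial_kS\ge-Km$.

We begin with the diagonal terms.
By (\ref{eq:taylor}), $\partial_j^2S\le-\langle(\cL_j^*)^2\log\rho\rangle$.
Let $\tilde\rho$ be the average of $z\rho z^\dagger$ over $z\in\{1,c_{2j-1},c_{2j},c_{2j-1}c_{2j}\}$.
It is even and commutes with mode $j$, so that $\cL_j^*\log\tilde\rho=0$.
Also, $\rho/4\le\tilde\rho\le\kappa\rho$, and the operator monotonicity of the logarithm gives $\|\log\rho-\log\tilde\rho\|\le K$.
Hence, $\partial_j^2S\le K$ and
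\begin{equation}\label{eq:offdiag}
-\sum_{j\ne k}\partial_k\partial_jS\le Km.
\end{equation}

Next, each term of (\ref{eq:offdiag}) is written as a sum of squares.
From $\partial_jS=-\langle\cL_j^*\log\rho\rangle$, we have
\begin{equation}\label{eq:first}
\partial_jS=\int\big((1-N)e^\omega-N\big)\,\omega\,d\nu_j.
\end{equation}
Put $R(\omega)=(1-N)e^\omega/N$ and $\varphi_\theta=(R-1)/(\theta R+1-\theta)$, so that $\log R=\int_0^1\varphi_\theta\,d\theta$.
Then,
\begin{equation}\label{eq:split}
\partial_jS=\int_0^1J_{j,\theta}\,d\theta-\big(\langle a_j^\dagger a_j\rangle-N\big)\log\frac{1-N}{N},\qquad
J_{j,\theta}\triangleq N\int(R-1)\varphi_\theta\,d\nu_j.
\end{equation}
The quantity $\langle a_j^\dagger a_j\rangle$ does not depend on $u_k$ for $k\ne j$.
For odd $Z$, let
\[
\Theta(Z)=(1-N)\big(Z^\dagger a_j+a_j^\dagger Z-\theta Z^\dagger Z\big)-N\big(a_jZ^\dagger+Za_j^\dagger+(1-\theta)ZZ^\dagger\big).
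\]
With $R_{rs}=R(\omega_{rs})$, its expectation is
\[
\langle\Theta(Z)\rangle=N\sum_{r,s}\lambda_r\Big[2(R_{rs}-1)\re\big(\overline{Z_{rs}}(a_j)_{rs}\big)-(\theta R_{rs}+1-\theta)|Z_{rs}|^2\Big].
\]
This is a strictly concave quadratic function of $Z$.
Its maximum is $J_{j,\theta}$, attained at $Z=a_j^{\varphi_\theta}$.
Therefore, $J_{j,\theta}$ is smooth in $(\theta,\rho)$, and $\partial_kJ_{j,\theta}=\langle\cL_k^*\Theta(Z)\rangle$ at the maximizer.

Apply (\ref{eq:product}) to each term of $\Theta(Z)$.
For $k\ne j$, we have $\cL_k^*a_j=0$, and $a_j$ and $a_j^\dagger$ anticommute with both elements of $\mathcal{Z}_k$.
The terms that contain $\cL_k^*Z$ or its adjoint add up to the derivative of $\langle\Theta\rangle$ at $Z$ in the direction $\cL_k^*Z$, which is zero.
What remains is
\begin{align*}
-\partial_kJ_{j,\theta}&=\sum_{z\in\mathcal{Z}_k}\Big[\theta(1-N)\big\langle\{z,Z\}^\dagger\{z,Z\}\big\rangle+(1-\theta)N\big\langle\{z,Z^\dagger\}^\dagger\{z,Z^\dagger\}\big\rangle\Big]\\
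&\ge\min(N,1-N)^2\,\theta(1-\theta)\big(\|\{a_k,Z\}\|_\rho^2+\|\{a_k^\dagger,Z\}\|_\rho^2\big).
\end{align*}
Together with (\ref{eq:offdiag}) and (\ref{eq:split}), this yields
\begin{equation}\label{eq:squares}
\frac1{m^2}\sum_{j\ne k}\int_0^1\theta(1-\theta)\big(\|\{a_k,a_j^{\varphi_\theta}\}\|_\rho^2+\|\{a_k^\dagger,a_j^{\varphi_\theta}\}\|_\rho^2\big)\,d\theta\le\frac Km.
\end{equation}

It remains to pass from the $\varphi_\theta$ to general filters.
Let $\mathcal{F}$ be the space of continuous $f$ on $[-\infty,\infty]$ for which $\{a_k,a_j^f\}$ and $\{a_k^\dagger,a_j^f\}$ are negligible.
It contains the constants.
It is closed under uniform limits, by Lemma~\ref{lem:bounds} and $\|a_j^f\|_\rho\le\sup|f|$.
By (\ref{eq:squares}) and the Cauchy--Schwarz inequality, it contains the average of $\varphi_\theta$ over any nondegenerate compact subinterval of $(0,1)$.
Hence, it contains each $\varphi_\theta$ with $0<\theta<1$.
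Since $1-\theta\varphi_\theta=1/(\theta R+1-\theta)$, it contains $1/(R+\alpha)$ for every $\alpha>0$.
By partial fractions, the closed span of these functions and the constants is an algebra.
This algebra is self-conjugate and separates points, so $\mathcal{F}$ contains every continuous function by the Stone--Weierstrass theorem.

Finally, $D^{\ii t}$ is a $*$-automorphism that preserves $\|\cdot\|_\rho$.
By (\ref{eq:fourier}),
\[
\|\{a_k^g,a_j^f\}\|_\rho\le\int|\hat g(t)|\,\|\{a_k,D^{-\ii t}a_j^f\}\|_\rho\,dt.
\]
The anticommutators on the right are uniformly bounded, and they form a negligible family for each $t$.
Minkowski's inequality and dominated convergence show that $\{a_k^g,a_j^f\}$ is negligible.
The other family is treated in the same way, with $a_k^\dagger$ in place of $a_k$.
\end{IEEEproof}

Third, a masking property is obtained.
For $f,g\in C_c^\infty$, define the operator-valued sample covariance
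\begin{equation}
V[f,g]\triangleq\frac1m\sum_ja_j^f\,(a_j^{\bar g})^\dagger.
\end{equation}
It is bilinear in $(f,g)$ and satisfies
\begin{equation}\label{eq:Vrules}
V[f,g]^\dagger=V[\bar g,\bar f],\quad D^zV[f,g]=V[e^{z\omega}f,e^{-z\omega}g],\quad\langle V[f,g]\rangle=\int fg\,d\bar\nu.
\end{equation}
We write $V\sim V'$ if $\|V-V'\|_\rho\to0$.
The following statement says that only pairs of equal frequencies contribute to $V$ in the limit.

\begin{proposition}\label{prop:mask}
If $f,g,f_1,g_1\in C_c^\infty$ and $fg=f_1g_1$, then $V[f,g]\sim V[f_1,g_1]$.
\end{proposition}

\begin{IEEEproof}
Let $V=V[f,g]$ and $V'=D^1V-V$.
Then,
\begin{equation}\label{eq:kms}
\langle V^\dagger V'-V'V^\dagger\rangle=\sum_{r,s}\lambda_r(e^{\omega_{rs}}-1)^2|V_{rs}|^2.
\end{equation}
By (\ref{eq:Vrules}), $V^\dagger V'-V'V^\dagger$ is a difference of two averages over $(j,k)$ of commutators
\[
[z_1z_2,z_3z_4]=z_1\{z_2,z_3\}z_4-z_1z_3\{z_2,z_4\}+\{z_1,z_3\}z_4z_2-z_3\{z_1,z_4\}z_2.
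\]
Here, $z_1,z_2$ are filtered versions of $a_j$ or their adjoints, and $z_3,z_4$ are those of $a_k$.
The terms with $j=k$ contribute $O(1/m)$.
The others are negligible by Proposition~\ref{prop:decouple} and Lemma~\ref{lem:bounds}.
Thus, (\ref{eq:kms}) tends to zero.

For fixed real $t$, the ratio $|e^{\ii t\omega}-1|/|e^\omega-1|$ is bounded in $\omega$.
Hence, $\|\rho^{1/2}(D^{\ii t}V-V)\|_2\to0$.
The same holds for $V^\dagger$, and so $D^{\ii t}V\sim V$.

Choose $\chi\in C_c^\infty$ equal to one on the supports of the four filters.
Applying what was just shown to $V[f,e^{\ii t\omega}\chi]$ gives
$V[e^{\ii t\omega}f,\chi]\sim V[f,e^{\ii t\omega}\chi]$.
Both sides are bounded in operator norm uniformly in $t$ and $m$.
Integration against $\hat g(t)$ then gives $V[fg,\chi]\sim V[f,g]$.
Likewise, $V[f_1g_1,\chi]\sim V[f_1,g_1]$, which completes the proof.
\end{IEEEproof}

\subsection{Asymptotic Propriety and the Output Entropy Bound}

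The three properties are now combined.
The sum that Lemma~\ref{lem:stable} bounds by $m$ turns out to be asymptotically at least $m^2$ times a squared norm of the complementary spectrum.

\begin{theorem}\label{thm:proper}
Every extremal sequence is asymptotically proper and satisfies $m^{-1}\partial F/\partial u\to0$.
\end{theorem}

\begin{IEEEproof}
By (\ref{eq:moments}), every subsequence has a further subsequence along which $u$ converges, $m^{-1}\sum_jq_j$ converges to some $q$, and $\bar\nu$ converges weakly to some $\nu$.
It suffices to argue along the latter.
Again by (\ref{eq:moments}), $\int f\,d\bar\nu\to\int f\,d\nu$ for every continuous $f$ that is $o(e^{2\omega}+e^{-\omega})$ as $|\omega|\to\infty$.

Two applications of Lemma~\ref{lem:pull} give
\begin{equation}\label{eq:Delta}
\Delta_{jk}=y\,a_j^\dagger\,\rho^{1/2}a_k^P\rho^{1/2}+(1-y)\,\rho^{1/2}a_k^P\rho^{1/2}\,a_j^\dagger.
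\end{equation}
For any filter $f$,
\begin{equation}\label{eq:starnorm}
\|\rho^{1/2}a_k^f\rho^{1/2}\|_*^2=\int e^{\omega/2}|f|^2\,d\nu_k.
\end{equation}
If $|f|\le e^{|\omega|/2}$, then (\ref{eq:starnorm}) is at most $K$ by (\ref{eq:moments}).
If in addition $f$ vanishes on $[-M,M]$, then it is at most $Ke^{-M/2}$.
With Lemma~\ref{lem:bounds}, it follows that $\|\Delta_{jk}\|_*\le K$.
It also follows that replacing $x$ and $y$ by their limits changes (\ref{eq:Delta}) by $o(1)$ in this norm, uniformly in $j$ and $k$.
From here on, $x$, $y$, $P$, and $Q$ denote the limits.

We first truncate the filters.
Let $\chi_1\in C_c^\infty$ take values in $[0,1]$ and equal one on $[-M,M]$, and put $f=P\chi_1$.
Replacing $a_k^P$ by $a_k^f$ in (\ref{eq:Delta}) causes an error of at most $Ke^{-M/4}$ in $\|\cdot\|_*$, where $K$ does not depend on $M$.
With $f$ fixed, replace $a_j^\dagger$ by $(a_j^{\chi_2})^\dagger$, where $\chi_2$ is a cutoff of the same kind that equals one on an interval containing the support of $\chi_1$.
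For $z=(a_j^{1-\chi_2})^\dagger$, the error is
\[
y\,(z\rho)\,D^{1/2}a_k^f+(1-y)\,(D^{-1/2}a_k^f)\,(\rho z).
\]
The norms $\|z\rho\|_*$ and $\|\rho z\|_*$ are given by (\ref{eq:starnorm}) for mode $j$ and the filters $e^{\mp\omega/2}(1-\chi_2)$.
By Lemma~\ref{lem:bounds}, this error is also at most $e^{-M/4}$ once the interval is long enough, independently of $m$.

Put $g=Q\chi_2$ and $W_{jk}=(a_j^g)^\dagger a_k^f$.
The truncated version of (\ref{eq:Delta}) equals
\[
\rho^{1/2}\Big(W_{jk}+(1-y)\big\{a_k^f,(D^{1/2}a_j^{\chi_2})^\dagger\big\}\Big)\rho^{1/2}.
\]
The anticommutator is negligible by Proposition~\ref{prop:decouple}.
Hence, Lemma~\ref{lem:stable} and (\ref{eq:norms}) give
\begin{equation}\label{eq:upper}
\limsup\frac1{m^2}\sum_{j,k}\re\cB\big(\rho^{1/2}W_{jk}\rho^{1/2},\rho^{1/2}W_{kj}\rho^{1/2}\big)\le Ke^{-M/4},
\end{equation}
again with $K$ independent of $M$.
The terms with $j=k$ have been restored at a cost of $O(1/m)$.

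We next bound the same sum from below.
The probability density $\mu(t)=\pi/(2\cosh^2\pi t)$ satisfies $\int\mu(t)e^{\ii t\omega}dt=(\omega/2)/\sinh(\omega/2)$.
With $w=\frac12+\ii t$, a comparison of entries shows that
\[
\cB(\rho^{1/2}W\rho^{1/2},\rho^{1/2}W'\rho^{1/2})=\int\mu(t)\,\langle(D^wW)W'\rangle\,dt,
\]
where the expectation is bounded by $\|W\|\|W'\|$ for every $t$.
The identity $\langle YZ\rangle=\langle(D^1Z)Y\rangle$ moves the last factor $a_j^f$ of $W_{kj}$ to the front, which separates $j$ from $k$:
\begin{equation}\label{eq:factor}
\frac1{m^2}\sum_{j,k}\big\langle(D^wW_{jk})W_{kj}\big\rangle=\big\langle V[e^\omega f,e^{-w\omega}g]\;V[e^{w\omega}f,g]\big\rangle.
\end{equation}
Let $V=V[e^{w\omega}f,g]$, so that $V^\dagger=V[g,e^{\bar w\omega}f]$.
Since $1-w=\bar w$, Proposition~\ref{prop:mask} gives $V[e^\omega f,e^{-w\omega}g]\sim V^\dagger$.
For each $t$, (\ref{eq:factor}) therefore equals $\langle V^\dagger V\rangle+o(1)$, and $\langle V^\dagger V\rangle\ge|\langle V\rangle|^2$.
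Fatou's lemma, (\ref{eq:Vrules}), and (\ref{eq:upper}) now yield
\[
\int\mu(t)\,\Big|\int e^{\ii t\omega}e^{\omega/2}PQ\chi_1\,d\nu\Big|^2dt\le Ke^{-M/4}.
\]
Let $M\to\infty$.
Since $\mu>0$, the finite signed measure $e^{\omega/2}PQ\,\nu$ has zero Fourier transform and is zero.
This proves asymptotic propriety.

Consequently, $\nu$ is carried by the zeros of $P$ and $Q$, which are the distinct points $\omega_0=\log(x/(1-x))$ and $\omega_1=\log(y/(1-y))$.
We have $\int d\nu_j=\langle a_ja_j^\dagger\rangle$ and $\int e^\omega d\nu_j=\langle a_j^\dagger a_j\rangle$.
In the limit, this gives
\[
\int e^\omega d\nu=1-\int d\nu=(1-q)x+qy.
\]
These two linear equations have the unique solution $\nu=(1-q)(1-x)\delta_{\omega_0}+q(1-y)\delta_{\omega_1}$.
By (\ref{eq:first}),
\[
\frac1m\frac{\partial S}{\partial u}\to(1-q)(x-N)\omega_0+q(y-N)\omega_1.
\]
Since $dx/du=N-x$ and $dy/du=N-y$, the right side is the derivative of $(1-q)h(x)+qh(y)$ in $u$.
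It cancels the contribution of the sum in (\ref{eq:F}).
\end{IEEEproof}

The entropy bound follows by amplifying a hypothetical violation.
It holds for every finite bank, with no error term.

\begin{theorem}\label{thm:entropy}
For every bank of thermal attenuators and every even state $\sigma$,
\begin{equation}\label{eq:entropy}
S(\Phi(\sigma))\ge\sum_p\big[(1-q_p)h(x_p)+q_ph(y_p)\big],\qquad q_p=\tr(\sigma a_p^\dagger a_p).
\end{equation}
Equality holds for occupation-number basis states.
\end{theorem}

\begin{IEEEproof}
The equality case follows from the description after Definition~\ref{def:bank}.
Suppose that $F(\sigma^\circ)<0$ for some bank with $n$ modes.
By continuity, all its parameters may be taken in $(0,1)$; denote them by $N_p$ and $e^{-u_p^\circ}$.
By the concavity of $F$, the state $\sigma^\circ$ may be taken pure and of definite parity.
Choose $\varepsilon,\delta>0$ with $F(\sigma^\circ)+\varepsilon\sum_pu_p^\circ\le-\delta$.
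Since $x_p\to0$ and $y_p\to1$ as $u_p\to0$, there is $u_-\in(0,\min_pu_p^\circ)$ such that
\begin{equation}\label{eq:corner}
\sum_p\max\big(h(x_p),h(y_p)\big)<\delta\quad\text{when }u_1=\cdots=u_n=u_-.
\end{equation}

Consider the bank that has $m$ modes with parameters $(e^{-u_p},N_p)$ for each $p$.
Minimize
\begin{equation}\label{eq:tilt}
\frac1mF(\sigma)+\varepsilon\sum_pu_p
\end{equation}
over pure states $\sigma$ of definite parity and over $(u_p)\in[u_-,\infty)^n$.
The product of $m$ copies of $\sigma^\circ$, with $u_p=u_p^\circ$, gives a value of at most $-\delta$.
Since $F/m\ge-n\log2$, a minimizer exists and satisfies $u_p\le u_+\triangleq n(\log2)/\varepsilon$ for all $p$.
By (\ref{eq:corner}) and $S\ge0$, it has $u_p>u_-$ for some $p$.
In that coordinate the minimum is interior, so that
\[
\frac1m\frac{\partial F}{\partial u_p}=-\varepsilon,\qquad\frac{\partial^2F}{\partial u_p^2}\ge0.
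\]
One value of $p$ occurs for infinitely many $m$.
Marking the corresponding $m$ modes produces an extremal sequence, which contradicts Theorem~\ref{thm:proper}.
\end{IEEEproof}

\section{Application of Properization to Classical Capacity Problem}

In this section, Theorems~\ref{thm:properizer} and \ref{thm:entropy} are used to evaluate the capacity.
A code of length $L$ consists of input states to $\Phi^{[L]}$ and a measurement on its output.
The capacity $C$ is the supremum of the rates per use at which the average error probability can tend to zero.
The result is the same whether or not the states and the measurement are required to be even.

\subsection{Capacity Formula}

Let
\begin{equation}
I(q;x,y)\triangleq h((1-q)x+qy)-(1-q)h(x)-qh(y),
\end{equation}
so that $C_{\rm bin}(x,y)=\max_{0\le q\le1}I(q;x,y)$.
The Holevo quantity of an ensemble $(\pi_i,\sigma_i)$ with average $\bar\sigma$ is $S(\Phi(\bar\sigma))-\sum_i\pi_iS(\Phi(\sigma_i))$.
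It bounds the mutual information between $i$ and the outcome of any measurement on the output \cite{Holevo_73}.

\begin{lemma}\label{lem:holevo}
For a bank, the Holevo quantity of an ensemble of even states is at most $\sum_pI(\bar q_p;x_p,y_p)$, where $\bar q_p=\tr(\bar\sigma a_p^\dagger a_p)$.
For arbitrary states, the same bound holds with $\log2$ added.
\end{lemma}

\begin{IEEEproof}
Dephasing in the occupation-number basis does not decrease the entropy.
By classical subadditivity, $S(\Phi(\bar\sigma))\le\sum_ph((1-\bar q_p)x_p+\bar q_py_p)$.
Since (\ref{eq:entropy}) is affine in the $q_p$, averaging it over the ensemble gives the first claim.

Let $\Pi$ be the parity operator.
For any state $\sigma$, the even state $\sigma_e=(\sigma+\Pi\sigma\Pi)/2$ has the same $q_p$.
Its output is an equal mixture of $\Phi(\sigma)$ and $\Pi\Phi(\sigma)\Pi$, so that $S(\Phi(\sigma))\ge S(\Phi(\sigma_e))-\log2$.
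This gives the second claim.
\end{IEEEproof}

\begin{theorem}\label{thm:capacity}
If $\bm{B}$ commutes with $\AAT$, then the capacity of the Gaussian channel is given by (\ref{eq:main}).
It is achieved by preparing and measuring occupation numbers of the properized modes of pairs of uses.
In particular, a unital channel whose gain has singular values $b_1,\ldots,b_{2n}$ has capacity
\begin{equation}\label{eq:unital}
C=n\log2-\frac12\sum_{p=1}^{2n}H(b_p^2).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $C_0$ be the right side of (\ref{eq:main}).
By Theorem~\ref{thm:properizer} with $L=2$, the stated preparation and measurement turn two uses into $2n$ independent binary channels with parameters (\ref{eq:xy}).
Shannon's coding theorem gives $C\ge C_0$, and all the states and measurement operators involved are even.

For the converse, a code can be padded to even length $L$.
By Theorem~\ref{thm:properizer} and Lemma~\ref{lem:holevo}, the mutual information between the message and its estimate is at most $LC_0+\log2$.
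Fano's inequality gives $C\le C_0$.
Setting $\beta_p=0$ and $\eta_p=b_p^2$ yields (\ref{eq:unital}).
\end{IEEEproof}

An energy constraint can be included for a bank.

\begin{corollary}
Let $E>0$ and $\varepsilon_p\ge0$.
If every codeword is required to have mean energy at most $E$ per use with respect to $\sum_p\varepsilon_pa_p^\dagger a_p$, then the capacity of a bank is
\begin{equation}
\max\Big\{\sum_pI(q_p;x_p,y_p):\ 0\le q_p\le1,\ \sum_p\varepsilon_pq_p\le E\Big\}.
\end{equation}
\end{corollary}

\begin{IEEEproof}
A block of uses is again a bank.
The converse follows from Lemma~\ref{lem:holevo}, the concavity of $I$ in $q$, and Fano's inequality.
Achievability is the classical coding theorem with an input cost, applied to occupation numbers.
\end{IEEEproof}

\subsection{Examples}

A single thermal attenuator has the capacity $C_{\rm bin}(x,y)$ of its classical restriction.
For $\eta=\frac12$, this is about $0.189$ bit when $N=\frac12$, and $\log_2(5/4)\approx0.322$ bit when $N=0$.

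For an improper channel, pairing the uses is essential.
Consider one mode with $\bm{A}={\rm diag}(0.9,0.3)$ and zero $\bm{B}$.
The even states of a single use are diagonal, and they give the rate $\log2-H(0.27)$, or about $0.053$ bit.
By (\ref{eq:unital}), the capacity is about $0.276$ bit.
This is a failure of additivity of the kind studied in \cite{Salek_26}.
Theorem~\ref{thm:capacity} shows that, throughout the class considered here, two uses already collect the entire gain.

\section{Application of Properization to Minimum Output Entropy Problem}

In this section, we return to the product channel of \cite{Bravyi_05b}.
It has $\bm{A}={\rm diag}(b_1,\ldots,b_{2n})$ with $1\ge b_1\ge\cdots\ge b_{2n}\ge0$ and zero $\bm{B}$, and it acts as
\begin{equation}
\Phi(c_{p_1}\cdots c_{p_k})=b_{p_1}\cdots b_{p_k}\,c_{p_1}\cdots c_{p_k},\qquad p_1<\cdots<p_k.
\end{equation}

\subsection{Even Inputs}

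\begin{theorem}\label{thm:even}
Every even state $\sigma$ satisfies
\begin{equation}\label{eq:even}
S(\Phi(\sigma))\ge\frac12\sum_{p=1}^{2n}H(b_p^2).
\end{equation}
If $b_{2p-1}=b_{2p}$ for all $p$, then equality is attained by a Gaussian state.
\end{theorem}

\begin{IEEEproof}
The product of two copies of $\sigma$ is an even input to $\Phi^{[2]}$ with output entropy $2S(\Phi(\sigma))$.
By Theorem~\ref{thm:properizer}, $\Phi^{[2]}$ is equivalent to a bank with $h(x_p)=h(y_p)=H(b_p^2)$.
Theorem~\ref{thm:entropy} then gives (\ref{eq:even}).
The Gaussian state $\prod_p\frac12(1+\ii c_{2p-1}c_{2p})$ has output entropy $\sum_pH(b_{2p-1}b_{2p})$, which proves the second claim.
\end{IEEEproof}

\subsection{Arbitrary Inputs}

Bravyi also allows inputs of indefinite parity and regards $\Phi$ as a channel on $n$ qubits.
The pure state $\frac12(1+c_1)\prod_{p=1}^{n-1}\frac12(1+\ii c_{2p}c_{2p+1})$ has output entropy
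\begin{equation}
s_G\triangleq H(b_1)+\sum_{p=1}^{n-1}H(b_{2p}b_{2p+1}),
\end{equation}
and his conjecture is that this Gaussian value is the minimum output entropy $S_{\min}(\Phi)$.
The following bound applies to $\Phi$ and to all its ordinary tensor powers.

\begin{theorem}\label{thm:halfbit}
For all $n$, all coefficients, and all $L\ge1$,
\begin{equation}\label{eq:halfbit}
s_G-\tfrac12\log2\le\frac1LS_{\min}(\Phi^{\otimes L})\le s_G.
\end{equation}
\end{theorem}

\begin{IEEEproof}
The upper bound follows from product inputs.
For the lower bound, add to each use two Majorana operators $c_0$ and $c_{2n+1}$, with $b_0=1$ and $b_{2n+1}=0$.
Call the enlarged product channel $\hat\Phi$.
In each use, the substitution $c_p\mapsto\ii c_0c_p$ for $1\le p\le2n$ preserves the Majorana relations.
Its images are even, so those of different uses commute.
Thus, it defines a $*$-homomorphism $\pi$ on the ordinary tensor product of the $L$ input algebras.
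Since $b_0=1$, we have $\hat\Phi^{[L]}\circ\pi=\pi\circ\Phi^{\otimes L}$.

Let $\Pi_l$ be the parity of the $l$th enlarged use.
The $\Pi_l$ commute with the image of $\pi$, and each of their $2^L$ joint eigenspaces has dimension $2^{nL}$.
Hence, for any state $\sigma$,
\[
\hat\sigma=\pi(\sigma)\prod_{l=1}^L\frac{1+\Pi_l}{2}
\]
is an even state.
After expanding the product, each term with a factor $\Pi_l$ consists of monomials that contain $c_{2n+1}$ of the $l$th use, and the channel annihilates it.
The output is therefore $2^{-L}\pi(\Phi^{\otimes L}(\sigma))$, with entropy $S(\Phi^{\otimes L}(\sigma))+L\log2$.
Theorem~\ref{thm:even}, applied to $\hat\Phi^{[L]}$, gives
\[
\frac1LS(\Phi^{\otimes L}(\sigma))+\log2\ge\frac12\sum_{p=0}^{2n+1}H(b_p^2).
\]
On the other hand, $s_G+\log2=\sum_{p=0}^nH(b_{2p}b_{2p+1})\le\sum_{p=0}^nH(b_{2p+1}^2)$, because $H$ decreases on $[0,1]$.
It follows that
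\[
s_G-\frac1LS(\Phi^{\otimes L}(\sigma))\le\frac12\sum_{p=0}^n\big[H(b_{2p+1}^2)-H(b_{2p}^2)\big]\le\frac12\big[H(0)-H(1)\big]=\frac12\log2,
\]
as claimed.
\end{IEEEproof}

The channel commutes with conjugation by every Majorana monomial, and averaging over these conjugations gives the maximally mixed state.
Thus, the largest Holevo quantity of $\Phi^{\otimes L}$ is $nL\log2-S_{\min}(\Phi^{\otimes L})$.
By (\ref{eq:halfbit}), both the single-use and the regularized capacities of $\Phi$ as an $n$-qubit channel are within half a bit of Bravyi's value $n\log2-s_G$, however large $n$ is.

\section{Conclusions}

The classical capacity has been determined for all fermionic Gaussian channels whose noise term commutes with $\AAT$, including all unital channels and all banks of thermal attenuators.
A fermionic FRESH properizer converts pairs of uses into proper attenuators, on which ordinary binary codes are optimal.
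The converse rests on the asymptotic propriety of entropy-minimizing inputs, which is derived from parity-preserving perturbations alone.
The same bound proves Gaussian optimality for even inputs to product channels with paired coefficients and confines any violation of Bravyi's general formula to half a bit.
Closing that gap and treating noncommuting gain and noise remain open.

\end{document}
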